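\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\AF{\mathcal{AF}}
\def\OF{\mathcal{OF}}
\def\C{\mathcal{C}}
\def\T{\mathcal{T}}
\def\PP{\mathcal{P}}
\def\bb{\mathbf{b}}
\def\BB{\mathfrak{B}}
\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\rank{{\rm rank}}
\def\<{\langle}
\def\>{\rangle}

\title{Finite rigidity of the free factor complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge 3$ we exhaust the free factor complex $\AF_n$ by finite subcomplexes $X$ such that every locally injective simplicial map $X\to\AF_n$ is induced by a unique automorphism of $F_n$. We do the same for $\Out(F_n)$ and the complex of conjugacy classes of free factors. In particular, every locally injective simplicial self-map of either complex is an automorphism.
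\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to show that the symmetries of the free factor complex can be recognised on a finite piece of it. There is a classical model for such a statement. A projective transformation of $\mathbb{P}^{n-1}(\Q)$ is determined by its effect on a frame, and every point can be constructed from the frame by finitely many joins and intersections. We shall prove a non-abelian counterpart.

Let $\AF_n$ be the geometric realisation of the poset of non-trivial proper free factors of the free group $F_n$, as introduced by Hatcher and Vogtmann \cite{HV}. Let $\OF_n$ be the realisation of the poset of their conjugacy classes. Bestvina and Bridson \cite{BB} proved that for $n\ge 3$ the groups of simplicial automorphisms of these complexes are $\Aut(F_n)$ and $\Out(F_n)$ respectively. We replace automorphisms by maps that are defined only on a finite subcomplex and are only assumed to be \emph{locally injective}, that is, injective on the closed star of each vertex.

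\begin{theorem}\label{thm1}
For $n\ge 3$, the complex $\AF_n$ is the union of finite subcomplexes $X_1\subset X_2\subset\cdots$ such that every locally injective simplicial map $X_i\to\AF_n$ is induced by a unique element of $\Aut(F_n)$.
\end{theorem}

\begin{theorem}\label{thm2}
For $n\ge 3$, the complex $\OF_n$ is the union of finite subcomplexes $X_1\subset X_2\subset\cdots$ such that every locally injective simplicial map $X_i\to\OF_n$ is induced by a unique element of $\Out(F_n)$.
\end{theorem}

\begin{corollary}\label{cor}
For $n\ge3$, every locally injective simplicial self-map of $\AF_n$ (resp.\ $\OF_n$) is induced by a unique element of $\Aut(F_n)$ (resp.\ $\Out(F_n)$). In particular, neither complex is isomorphic to a proper subcomplex of itself.
\end{corollary}

The two main theorems of \cite{BB} are the bijective case of this corollary, and our proofs do not rely on them. In \cite{BB}, rank and antipodality are characterised by conditions on \emph{all} the neighbours of a vertex. Such conditions need not survive a map that is not onto, and they cannot be tested on a finite subcomplex, so a different method is needed.

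The first stage of our proof of Theorem \ref{thm1} is to show that a locally injective map preserves or reverses the ranks of vertices (Section \ref{s:rank}).

The second stage (Section \ref{s:three}) deals with $n=3$ and contains the main idea. Fox derivatives embed $\AF_3$ in an actual projective plane, over a division ring $K$ of formal series on $F_3$. We classify the realisations of large pieces of $\AF_3$ in projective planes over division rings: each comes from an affine action of $F_3$ (Theorem \ref{t:coords}). A locally injective map therefore gives a homomorphism $F_3\to K^\times$, and taking leading terms gives an endomorphism of $F_3$. A finite test, derived from Whitehead's lemma, shows that this is an automorphism.

In the third stage (Section \ref{s:prop}) we induct on $n$, and we propagate outwards from a small set of vertices, the \emph{seed}, to build the $X_i$. No projective embedding is used for $\OF_n$. There we combine the finite test with the Freiheitssatz to obtain a finite substitute for the Antipode Lemma of \cite{BB} (Section \ref{s:out}).

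For curve complexes, Ivanov's rigidity theorem \cite{Iv} was extended to locally injective maps by Shackleton \cite{Sha}, and finite rigid sets and exhaustions were constructed by Aramayona and Leininger \cite{AL1,AL2}. For free groups the closest result is due to Bering and Leininger \cite{BL}. They exhaust the sphere complex by finite rigid sets, strengthening a theorem of Aramayona and Souto \cite{AS}. As far as we know, neither Corollary \ref{cor} nor the existence of a finite rigid set was known for $\AF_n$ or $\OF_n$. Our theorems also show that these complexes are prime models of their first-order theories (Section \ref{s:last}). Mohammadi Khangheshlaghi and Tent \cite{KT} proved this for the rank 2 analogue of $\AF_n$.

Several ingredients are borrowed. The vertices in our seeds include the \emph{sticks} and \emph{supersticks} of \cite{BB}, and the plan of propagating along Nielsen moves comes from there too. The finite test is a relative of the theorem that primitivity-preserving endomorphisms are automorphisms (S.~V.~Ivanov \cite{SIv}, Lee \cite{Lee}), and it uses the idea of blocking words \cite{Shp}. Subgroups are studied through their spans over a division ring in the theory of $L^2$-independence \cite{AJ,J}. The introduction of coordinates follows the classical pattern of Menelaus and von Staudt.

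\section{Background and Preliminaries}

Throughout, $n\ge 3$ and $\C$ is either $\AF_n$ or $\OF_n$. We use the following standard facts freely; see \cite{LS}. If $A$ is a free factor of $F_n$ and $H<F_n$, then $A\cap H$ is a free factor of $H$. Nested free factors of equal rank coincide. Free factors are malnormal. Free groups of finite rank are Hopfian.

\subsection{Points, lines and chambers}

Vertices of rank 1 are \emph{points}, vertices of rank 2 are \emph{lines}, and maximal simplices are \emph{chambers}. We write $[A]$ for the conjugacy class of $A$, and abbreviate $[\<u\>]$ to $[u]$ and $[\<u,v\>]$ to $[u,v]$. The vertices below a vertex of rank $k$ span a copy of $\AF_k$ or $\OF_k$. The \emph{homology} of a vertex $A$ or $[A]$ is the subspace $H_1(A;\Q)$ of $H_1(F_n;\Q)$; its dimension is $\rank(A)$. A \emph{partial basis} is a pair $(u,v)$ that extends to a basis of $F_n$.

By Nielsen's description of the primitive elements of $F_2$, the points on a line of $\OF_n$ are distinguished by their homology. They are the vertices of a Farey graph, in which $[u]$ and $[v]$ are \emph{Farey neighbours} if $u,v$ is a basis for a representative of the line. In that case the two common Farey neighbours of $[u]$ and $[v]$ are $[uv]$ and $[uv^{-1}]$.

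\begin{lemma}\label{l:meet}
Suppose that two distinct vertices of rank $k$ in $\C$ have a common neighbour of rank $k-1$.
\begin{enumerate}
\item In $\AF_n$, this neighbour is their intersection.
\item In $\OF_n$, call the vertices $[W],[W']$ and the neighbour $[B]$. Apart from $[B]$ and the vertices below it, at most one vertex lies below both $[W]$ and $[W']$. If there is one, it is a point $[u]$, and $W$ is the free product of conjugates of $B$ and $\<u\>$.
\end{enumerate}
In particular, two distinct vertices of rank $k$ never have three common neighbours of rank $k-1$.
\end{lemma}

\begin{proof}
In (1), the intersection is a free factor of rank less than $k$. For (2), Kurosh's theorem gives $W=W_0*W_1*\dots*W_p$, where $W_1,\dots,W_p$ represent the $W$-conjugacy classes of non-trivial intersections of $W$ with conjugates of $W'$. Each of these has rank less than $k$, and a non-trivial subgroup conjugate into both $W$ and $W'$ is conjugate into one of them. So $B$ is conjugate to $W_1$, say, and the ranks of the remaining factors sum to 1.
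\end{proof}

\subsection{Seeds and elementary moves}

Fix an ordered basis $\bb_0=(a_1,\dots,a_n)$. An \emph{elementary move} permutes a basis, inverts one of its elements, or replaces $(a,b,c,\dots)$ by $(ab,b,c,\dots)$. A finite set $\BB$ of bases is \emph{connected} if each of its members can be reached from $\bb_0$ by elementary moves within $\BB$. Every finite set of bases lies in a connected one.

\begin{definition}
A \emph{simple word} in a basis $\bb$ is a non-empty word in which each element of $\bb$ occurs at most once, with exponent $\pm1$. The \emph{seed} $S(\bb)$ is the following set of points. In $\AF_n$ it consists of the $\<w\>$ with $w$ simple of length at most 2. In $\OF_n$ it consists of the $[w]$ with $w$ simple.
\end{definition}

Permutations and inversions do not change the seed.

\begin{lemma}\label{l:align}
\begin{enumerate}
\item If $(x,y)$ is a partial basis, $\<x'\>=\<x\>$, $\<y'\>=\<y\>$ and $\<x'y'\>=\<xy\>$, then $x'=x$ and $y'=y$.
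\item Let $w_1,\dots,w_r$ be a basis of a free group, with $r\ge2$. Suppose $x_i$ is conjugate to $w_i^{\pm1}$ and $x_ix_j^{-1}$ is conjugate to $(w_iw_j^{-1})^{\pm1}$ for all $i\ne j$. Then there are $\gamma$ and $e=\pm1$ with $x_i=\gamma w_i^e\gamma^{-1}$ for all $i$. Any two of the $x_i$ determine $\gamma$ and $e$.
\item The pointwise stabiliser of a seed in $\Aut(F_n)$, resp.\ $\Out(F_n)$, is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), consider the Cayley tree of the basis. If the axes of $x_i$ and $x_j$ were disjoint, $x_ix_j^{-1}$ would have translation length at least 4. So the axes meet pairwise, and hence share a vertex $\gamma$. Thus $x_i=\gamma w_i^{e_i}\gamma^{-1}$, and abelianising shows that the $e_i$ are equal. Uniqueness holds because $w_i$ and $w_j$ have trivial common centraliser. Part (3) follows from (1) for $\AF_n$. For $\OF_n$ it follows from (2), since $[abc]\ne[a^{-1}b^{-1}c^{-1}]$.
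\end{proof}

\begin{lemma}\label{l:moves}
Let $\bb'$ be obtained from $\bb$ by an elementary move. In $\AF_n$, the points of $S(\bb')\smallsetminus S(\bb)$ can be listed so that each has the form $\<uv\>=\<u'v'\>$, where
\begin{enumerate}
\item $\<u\>,\<v\>,\<u'\>,\<v'\>$ lie in $S(\bb)$ or occur earlier in the list;
\item each of $(u,v)$ and $(u',v')$ is completed to a basis by $n-2$ elements of $\bb$;
\item the lines $\<u,v\>$ and $\<u',v'\>$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\bb=(a,b,c,\dots)$ and $\bb'=(ab,b,c,\dots)$. First list the new points that involve $ab$ and a basis element other than $b$. Each is generated by a simple word $xyz$ of length 3 in $\bb$, and we write $(xy)z=x(yz)$. The remaining new points are $\<uv\>$ with $\{u,v\}=\{ab,b^{\pm1}\}$, and we write $uv=(uc)(c^{-1}v)$.
\end{proof}

\subsection{Large subcomplexes}

From now on $X$ is a subcomplex of $\C$ and $f:X\to\C$ is a locally injective simplicial map. Thus $f$ sends edges to edges, and distinct vertices with a common neighbour in $X$ have distinct images.

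An assertion holds \emph{for large $X$} if there is a finite subcomplex $X_0$, independent of $f$, such that it holds whenever $X_0\subset X$. Each proof of such an assertion uses only finitely many vertices of the source, chosen without reference to $f$, and $X_0$ is the full subcomplex that they span. If an assertion for large $X$ refers to all vertices, elements or bases, it is meant for those in an arbitrary finite family specified in advance.

\subsection{A finite test for automorphisms}

The \emph{Whitehead graph} of a cyclically reduced word has the basis elements and their inverses as vertices. It has an edge from $y$ to $z^{-1}$ for each cyclic subword $yz$. Whitehead's lemma \cite{Wh,St} states that if a non-trivial cyclically reduced word lies in a proper free factor, then this graph is disconnected or has a cut vertex.

Let $A\neq1$ be a free group with a given finite basis. Call $\gamma\in A$ \emph{full} if its reduced form contains every reduced word of length 2, up to inversion. A finite set $\T\subset A$ is a \emph{test set} if
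\begin{itemize}
\item[(T1)] for all $p,q\in A$ there is $\alpha\in\T$ such that $p\alpha q$ is full;
\item[(T2)] for all $p\in A$ there is $\alpha\in\T$ such that $\alpha p$ has a conjugate that is full and cyclically reduced.
\end{itemize}
If $A=\<x\>$, then $x^j$ is full when $|j|\ge2$, so any four distinct elements form a test set. If $\rank(A)\ge2$, fix a full word $\Omega$. The reduced words $y\Omega y'$, with $y,y'$ letters, form a test set: to prevent cancellation, each of $y$ and $y'$ has to avoid at most two of the available letters, and there are at least four.

\begin{lemma}\label{l:test}
Let $G=A*\<s\>$, let $\T\subset A$ be a test set, and let $w\in G\smallsetminus A$. If $\alpha w$ lies in a proper free factor of $G$ for every $\alpha\in\T$, then $G=A*\<w\>$.
\end{lemma}

\begin{proof}
Write $w=\alpha_0s^{e_1}\alpha_1\cdots s^{e_m}\alpha_m$ in reduced form, with $e_i=\pm1$ and $\alpha_i\in A$. We must show $m=1$, so suppose $m\ge2$. The element $\alpha w$ is conjugate to the cyclic word
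$$s^{e_1}\alpha_1\cdots\alpha_{m-1}s^{e_m}\gamma,\qquad \gamma=\alpha_m\alpha\alpha_0.$$
We shall choose $\alpha$, and an automorphism $s\mapsto psq$ fixing $A$ with $p,q\in A$, so that the image of this word contradicts Whitehead's lemma. In each case the syllable $\gamma$ will become full, so the Whitehead graph will contain the complete graph on the letters of $A$.

Suppose first that the $e_i$ are all equal, say to $1$. Take $q=p^{-1}\alpha_1^{-1}$. Then $\alpha_1$ becomes trivial and $\gamma$ becomes $p^{-1}\alpha_1^{-1}\gamma p$. By (T2) we can choose $\alpha$ and $p$ to make the latter full and cyclically reduced. The graph then has an edge from $s$ to $s^{-1}$, and edges joining $s$ and $s^{-1}$ to two different letters of $A$. It is connected and has no cut vertex.

Otherwise, the cyclic word has subwords $s\beta s^{-1}$ and $s^{-1}\beta's$, where $\beta$ and $\beta'$ are syllables in $A$, at most one of which is $\gamma$. The automorphism replaces them by $q\beta q^{-1}$ and $p^{-1}\beta'p$, so we can make both cyclically reduced. If one of them is $\gamma$, we use (T2) to make it full as well. If neither is, then $p$ and $q$ do not depend on $\alpha$, and we use (T1) to make the image of $\gamma$ full. Now each of $s$ and $s^{-1}$ is joined to two different letters of $A$. Again the graph is connected and has no cut vertex.
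\end{proof}

\begin{proposition}\label{p:test}
For each $r\ge2$ there is a finite set $\PP_r$ of non-trivial proper free factors of $F_r$ with the following property. Let $\phi$ be an injective homomorphism from $F_r$ to a free group $G$ of rank $r$. If for each $B\in\PP_r$ the group $\phi(B)$ lies in a free factor of rank at most $\rank(B)$, then $\phi$ is onto.
\end{proposition}

\begin{proof}
For $F_2=\<a,b\>$, let $\PP_2$ consist of the factors $\<a^kb\>$ and $\<b^ka\>$ with $0\le k\le3$. Then $\phi(a)$ is a non-trivial power of a primitive element $x$, and $\phi(b)\notin\<x\>$. Lemma \ref{l:test}, with the test set $\{\phi(a)^k\}$, gives $G=\<x\>*\<\phi(b)\>$. So $\phi(b)$ is primitive. By symmetry so is $\phi(a)$. Hence $\phi(a)=x^{\pm1}$ and $\phi$ is onto.

For $r\ge3$ write $F_r=A*\<t\>$ with $A=F_{r-1}$, and let $\T\subset A$ be a test set. Let $\PP_r$ consist of $A$, the members of $\PP_{r-1}$, and the factors $\<\alpha t\>$ with $\alpha\in\T$. Choose a free factor $\widehat A\supset\phi(A)$ of rank $r-1$. Intersecting with $\widehat A$ does not increase the rank of a free factor, so $\phi(A)=\widehat A$ by induction. By injectivity $\phi(t)\notin\widehat A$. Lemma \ref{l:test}, with the test set $\phi(\T)$, gives $G=\widehat A*\<\phi(t)\>$.
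\end{proof}

\subsection{A projective plane containing $\AF_3$}\label{s:series}

Fix a bi-invariant total order on $F_3$. Let $K$ be the ring of formal sums $\sum_{g\in F_3}c_gg$ with coefficients in the field $\mathbb{F}_2$ and well-ordered support. By the theorem of Mal'cev and Neumann \cite[\S14]{Lam}, $K$ is a division ring. For $H<F_3$, the series supported in $H$ form a division subring $K_H$, which is commutative if $H$ is cyclic. We have
$$K_H\cap K_{H'}=K_{H\cap H'},\qquad t^{-1}K_Ht=K_{t^{-1}Ht}\quad(t\in F_3).$$
Taking the least element of the support defines a homomorphism $\nu:K^\times\to F_3$. Deleting the terms outside $H$ defines a map $E_H:K\to K_H$, and $E_H(\mu\lambda)=\mu E_H(\lambda)$ for $\mu\in K_H$.

Let $V=K^3$, a right vector space. The Fox gradient \cite{Fox} is the map $d:F_3\to V$ that sends $\bb_0$ to the standard basis and satisfies $d(gh)=d(g)h+d(h)$. For a free factor $H$, let $V_H$ be the $K$-span of $d(H)$.

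\begin{lemma}\label{l:fox}
\begin{enumerate}
\item $\dim V_H=\rank(H)$, and $d(g)\in V_H$ if and only if $g\in H$. In particular $H\mapsto V_H$ is injective.
\item Suppose that $x,y,z$ generate points of a line $L$, with $\<x\>\ne\<y\>$. If $d(x)\xi+d(y)\eta\in d(z)K$ and $\eta\ne0$, then $\xi\eta^{-1}\in K_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_1,y_2,y_3$ be a basis of $F_3$ extending a basis of $H$. Expanding the reduced word for $g$ in this basis gives $d(g)=\sum d(y_i)\,\partial_ig$. Here $\partial_ig$ is a sum of distinct suffixes of the word, one for each occurrence of $y_i^{\pm1}$. So the $d(y_i)$ span $V$, hence form a basis, and $\partial_ig=0$ only if $y_i$ does not occur in $g$. This proves (1).

The same formula shows that the $K_L$-span of $d(L)$ has dimension 2. By (1), $d(x)$ and $d(y)$ are independent over $K$, so they are a basis for it. Thus $d(z)=d(x)p+d(y)q$ with $p,q\in K_L$, and $\xi\eta^{-1}=pq^{-1}$.
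\end{proof}

\section{Locally injective maps preserve or reverse rank}\label{s:rank}

\begin{proposition}\label{p:rank}
For large $X$, either $f$ preserves the rank of vertices, or it sends vertices of rank $k$ to vertices of rank $n-k$ for every $k$. If $\C=\OF_n$, then $f$ preserves rank.
\end{proposition}

\begin{proof}
The map $f$ takes each chamber onto a chamber, and so determines a permutation of the ranks $1,\dots,n-1$. Chambers that differ in a single vertex determine the same permutation. Every chamber is the flag of initial segments of some basis. Interchanging consecutive basis elements, inverting one, or replacing $(a,b,\dots)$ by $(ab,b,\dots)$ alters at most one vertex of this flag. So for large $X$, all the chambers under consideration determine the same permutation $\pi$.

Let $A_k=\<a_1,\dots,a_k\>$, and suppose $i+2\le j\le n-1$. The three vertices given by $\<A_{i-1},a_ia_{i+1}^m\>$, $m=0,1,2$, are all adjacent to the three given by $\<A_{j-1},a_ja_{j+1}^m\>$. They are distinguished by their homology, so the six images are distinct. By Lemma \ref{l:meet}, $\pi(i)$ and $\pi(j)$ are not consecutive. Thus $\pi$ permutes the non-consecutive pairs, and hence also the consecutive pairs. So $\pi$ is the identity or $k\mapsto n-k$.

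In $\OF_n$, the points $[a_1]$ and $[a_2]$ lie on the lines $[a_1,a_3^ma_2a_3^{-m}]$, $m=0,1,2$. These lines are distinct, as one sees from their Stallings graphs. If $\pi$ were the reversal, the image would consist of two vertices of rank $n-1$ with three common neighbours of rank $n-2$. This contradicts Lemma \ref{l:meet}.
\end{proof}

Reversal in $\AF_n$ will be excluded in Corollary \ref{c:rank}.

\section{Recognising automorphisms in rank 3}\label{s:three}

In this section we write $\bb_0=(a,b,c)$.

\subsection{Coordinates}

Let $U$ be a 3-dimensional right vector space over a division ring $D$. A \emph{realisation} of $X\subset\AF_3$ in $U$ assigns a $k$-dimensional subspace to each vertex of rank $k$, so that edges go to inclusions and distinct vertices with a common neighbour get distinct subspaces. We write $P_g$ for the subspace assigned to $\<g\>$. The line $\<g,h\>$ of a partial basis is then assigned $P_g+P_h$.

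\begin{theorem}\label{t:coords}
For large $X\subset\AF_3$ the following holds, for every $D$ and every realisation. There are a homomorphism $\rho:F_3\to D^\times$ and a map $\delta:F_3\to U$ with
$$\delta(gh)=\delta(g)\rho(h)+\delta(h),$$
such that $\delta$ carries bases to bases and $P_g=\delta(g)D$ for primitive $g$. Moreover, $\rho(g)$ and $\rho(h)$ do not commute if $(g,h)$ is a partial basis.
\end{theorem}

\begin{proof}
Regard $a^{\pm1},b^{\pm1},c^{\pm1}$ as the vertices of an octahedron, with inverse letters opposite. For each edge $\{x,y\}$, the subspaces $P_x,P_y,P_{xy^{-1}}$ are distinct and lie in a plane. So there is a unique linear isomorphism $\sigma_{yx}:P_x\to P_y$ with $v-\sigma_{yx}v\in P_{xy^{-1}}$ for all $v\in P_x$. Clearly $\sigma_{xy}=\sigma_{yx}^{-1}$.

Let $\{x,y,z\}$ be a face. The lines $\<x,z\>$ and $\<xy^{-1},yz^{-1}\>$ are distinct and contain $\<xz^{-1}\>$. Hence for $v\in P_x$,
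$$v-\sigma_{zy}\sigma_{yx}v\in(P_x+P_z)\cap(P_{xy^{-1}}+P_{yz^{-1}})=P_{xz^{-1}},$$
that is, $\sigma_{zy}\sigma_{yx}=\sigma_{zx}$. The octahedron is simply connected, so there are non-zero vectors $e_x\in P_x$ with $e_y=\sigma_{yx}e_x$ for every edge. Thus $P_{xy^{-1}}=(e_x-e_y)D$.

For $x=a,b,c$, put $\delta(x)=e_x$ and define $\rho(x)$ by $e_{x^{-1}}=-e_x\rho(x)^{-1}$. The maps $v\mapsto v\rho(x)+\delta(x)$ generate a right action $v\mapsto v\rho(g)+\delta(g)$ of $F_3$ on $U$, and this defines $\rho$ and $\delta$. We have
\begin{equation}\label{e:diff}
\delta(h^{-1})=-\delta(h)\rho(h)^{-1},\qquad \delta(gh^{-1})=(\delta(g)-\delta(h))\rho(h)^{-1}.
\end{equation}
So $\delta(x)=e_x$ for all six letters, and $P_g=\delta(g)D$ whenever $\<g\>\in S(\bb_0)$.

Since $P_a+P_b\ne P_a+P_c$, the set $\delta(F_3)$ spans $U$. It lies in the span of the image of any basis, so $\delta$ carries bases to bases. Now let $\<uv\>=\<u'v'\>$ be as in Lemma \ref{l:moves}, and suppose that $P_g=\delta(g)D$ is known for $g=u,v,u',v'$. Then
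$$0\ne\delta(uv)\in(P_u+P_v)\cap(P_{u'}+P_{v'})=P_{uv}.$$
By induction, $P_g=\delta(g)D$ on the seeds of any prescribed connected set of bases.

Finally, let $(g,h)$ be a partial basis and fix $w\ne1$ in the second derived subgroup of $\<g,h\>$. If $\rho(g)$ and $\rho(h)$ commute, then $\<g,h\>$ acts on $U$ through a metabelian group, so $w$ acts trivially and $\delta(wgw^{-1})=\delta(g)$. This is impossible, because $\<wgw^{-1}\>$ and $\<g\>$ are distinct points of the line $\<g,h\>$.
\end{proof}

\subsection{There is no duality}

\begin{proposition}\label{p:dual}
For large $X\subset\AF_3$, the map $f$ does not reverse rank.
\end{proposition}

\begin{proof}
Suppose it does. Assigning to $H$ the annihilator of $V_{f(H)}$ gives a realisation in the dual space $V^*$, which is a left vector space over $K$. Theorem \ref{t:coords}, applied over the opposite ring, gives $\delta:F_3\to V^*$ and $\rho$ with
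$$\delta(gh)=\rho(h)\delta(g)+\delta(h),\qquad V_{f\<g\>}=\ker\delta(g).$$
Let $x$ and $y$ generate the points $f\<b,c\>$ and $f\<a,c\>$ of the line $L=f\<c\>$. Put $v=d(x)$ and $v'=d(y)$. Then $\delta(b)$ and $\delta(c)$ vanish on $v$, while $\delta(a)$ and $\delta(c)$ vanish on $v'$. After rescaling $\delta$ and conjugating $\rho$ accordingly, we may assume $\delta(a)v=1$. Put $\kappa=\delta(b)v'\neq0$.

For $h\in\<b,c\>$, the point $f\<ah^{-1},c\>$ of $L$ corresponds to the subspace $\ker\delta(c)\cap\ker(\delta(a)-\delta(h))$. This contains $v\cdot(\delta(h)v')+v'$. So $\delta(h)v'\in K_L$, by Lemma \ref{l:fox}(2). Taking $h=b,\ b^{-1},\ bc$, we find that $\kappa$, $\rho(b)^{-1}\kappa$ and $\rho(c)\kappa$ lie in $K_L$. Hence $\rho(b),\rho(c)\in K_{f\<c\>}$.

The normalisation of $\delta$ is symmetric in $b$ and $c$, so also $\rho(b),\rho(c)\in K_{f\<b\>}$. But $f\<b\>\cap f\<c\>=\<x\>$ is cyclic. So $\rho(b)$ and $\rho(c)$ commute, contrary to Theorem \ref{t:coords}.
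\end{proof}

\begin{corollary}\label{c:rank}
For $n\ge3$ and large $X\subset\AF_n$, the map $f$ preserves rank.
\end{corollary}

\begin{proof}
By Propositions \ref{p:rank} and \ref{p:dual}, we need only exclude reversal when $n\ge4$. Let $C=\<a_4,\dots,a_n\>$. If $f$ reverses rank, then $f(C)$ has rank 3. The assignment $B\mapsto f(B*C)$, for $B<\<a_1,a_2,a_3\>$, is then a locally injective, rank-reversing map from a large subcomplex of $\AF_3$ to the copy of $\AF_3$ below $f(C)$. This contradicts Proposition \ref{p:dual}.
\end{proof}

\subsection{From coordinates to an automorphism}

\begin{proposition}\label{p:three}
For large $X\subset\AF_3$, the map $f$ agrees on $S(\bb_0)$ with an element of $\Aut(F_3)$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{t:coords} to the realisation $H\mapsto V_{f(H)}$, and put
$$\phi=\nu\circ\rho:F_3\to F_3.$$

\smallskip
\emph{Step 1: $\phi$ takes points and lines into points and lines.}
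For primitive $g$, choose a generator $x_g$ of $f\<g\>$ and write $\delta(g)=d(x_g)\lambda_g$ with $\lambda_g\in K^\times$. Let $(g,h)$ be a partial basis and let $L=f\<g,h\>$. By \eqref{e:diff},
$$\delta(g)-\delta(h)\in P_{gh^{-1}},\qquad -\delta(g)\rho(g)^{-1}-\delta(h)\in P_{g^{-1}h^{-1}}.$$
Lemma \ref{l:fox}(2) shows that $\lambda_g\lambda_h^{-1}$ and $\lambda_g\rho(g)^{-1}\lambda_h^{-1}$ lie in $K_L$. Hence $\lambda_g\rho(g)\lambda_g^{-1}\in K_L$. Using two different lines through $\<g\>$, we obtain $\lambda_g\rho(g)\lambda_g^{-1}\in K_{f\<g\>}$.

Put $t_g=\nu(\lambda_g)$ and $\mu_g=t_g^{-1}\lambda_g$, so that $\mu_g$ has least term 1. Since $t_gt_h^{-1}\in L$, we may define
$$Q(g)=t_g^{-1}\,f\<g\>\,t_g,\qquad Q(g,h)=t_g^{-1}Lt_g=t_h^{-1}Lt_h.$$
These are free factors of ranks 1 and 2. For a basis $(g,h,k)$ we have $Q(g,h)\cap Q(g,k)=Q(g)$. The previous paragraph gives
\begin{equation}\label{e:rational}
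\mu_g\mu_h^{-1}\in K_{Q(g,h)},\qquad \mu_g\rho(g)\mu_g^{-1}\in K_{Q(g)}.
\end{equation}
Applying $\nu$, we see that $\phi(g)\in Q(g)$, and hence $\phi\<g,h\>\subset Q(g,h)$.

\smallskip
\emph{Step 2: for each basis $(g,h,k)$ there is a unique $\mu\in K^\times$ such that $\mu_x\mu^{-1}\in K_{Q(x)}$ for $x=g,h,k$.}
Write $m_{xy}=\mu_x\mu_y^{-1}$, and apply $E=E_{Q(g,h)}$ to the identity $m_{gk}=m_{gh}m_{hk}$. This gives $r_g=m_{gh}r_h$, where
$$r_g=E(m_{gk})\in K_{Q(g)},\qquad r_h=E(m_{hk})\in K_{Q(h)}.$$
Both are non-zero, since their constant terms are 1. Put $\mu=r_g^{-1}\mu_g=r_h^{-1}\mu_h$. Then $\mu_k\mu^{-1}=m_{kg}r_g=m_{kh}r_h$ lies in $K_{Q(g,k)}\cap K_{Q(h,k)}=K_{Q(k)}$. This proves existence.

By \eqref{e:rational}, $\mu\rho(x)\mu^{-1}\in K_{Q(x)}$ for $x=g,h,k$. No two of these three elements commute, so $Q(g),Q(h),Q(k)$ are distinct and intersect trivially in pairs. If $\mu'$ satisfies the required conditions just for $g$ and $h$, then $\mu'\mu^{-1}\in K_{Q(g)}\cap K_{Q(h)}=\mathbb{F}_2$, so $\mu'=\mu$. This proves uniqueness. It also shows that bases with two elements in common have the same $\mu$.

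\smallskip
\emph{Step 3: $\phi$ is an automorphism.}
Let $\mu$ belong to the bases $(a,b,c)$ and $(a,b,ac)$, and put $\rho'=\mu\rho\mu^{-1}$. Then $\rho'(a)$, $\rho'(c)$ and their product are supported in $Q(a)$, $Q(c)$ and $Q(ac)$ respectively. As $Q(a)\cap Q(c)=1$, no terms cancel in the product. So if $p,p'$ lie in the support of $\rho'(a)$ and $q$ lies in that of $\rho'(c)$, then
$$p'p^{-1}=(p'q)(pq)^{-1}\in Q(a)\cap Q(ac)=1.$$
Thus $\rho'(a)$ is a single element of $F_3$, and it is not 1 because it does not commute with $\rho'(b)$. It equals $\nu(\rho'(a))$, which is conjugate to $\phi(a)$. So $\phi(a)\ne1$. Likewise $\phi(b)\ne1$ and $\phi(c)\ne1$.

It follows that $\phi(a)$ and $\phi(b)$ do not commute. Also $\phi(c)\notin Q(a,b)$, because $Q(a,b)\cap Q(a,c)=Q(a)$ meets $Q(c)$ trivially. Hence $\phi(F_3)\cap Q(a,b)$ is a proper non-abelian free factor of $\phi(F_3)$. So $\phi(F_3)$ has rank 3, and $\phi$ is injective. By Step 1 and Proposition \ref{p:test}, $\phi$ is onto.

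\smallskip
\emph{Step 4: correcting by an inner automorphism.}
We now have $Q(g)=\phi\<g\>$ and $Q(g,h)=\phi\<g,h\>$. The set of $t$ with $f\<g\>=t\,\phi\<g\>\,t^{-1}$ is therefore the coset $t_g\phi\<g\>$, and $t_g^{-1}t_h\in\phi\<g,h\>$ for each partial basis.

Given a basis $(g,h,k)$, consider the Cayley tree of its image under $\phi$. The cosets $t_g\phi\<g,h\>$, $t_h\phi\<h,k\>$ and $t_k\phi\<k,g\>$ span subtrees that meet pairwise, so they have a common element $t$. This $t$ lies in each of $t_g\phi\<g\>$, $t_h\phi\<h\>$ and $t_k\phi\<k\>$, and any two of these cosets determine it. Every point of $S(\bb_0)$ belongs to a basis that shares two of the points $\<a\>,\<b\>,\<c\>$. So a single $t$ serves for the whole seed, and there $f$ is induced by $g\mapsto t\phi(g)t^{-1}$.
\end{proof}

\section{Frames and propagation: the proof of Theorem \ref{thm1}}\label{s:prop}

\subsection{Framed chambers}

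The definition and the two lemmas that follow apply to both complexes. Let $Y$ be a finite set of points of $\C$.

\begin{definition}
A chamber $A_1<\dots<A_{n-1}$ is \emph{framed by $Y$} if $A_1\in Y$ and, for each $k\ge2$, there is a point of $Y$ below $A_k$ whose homology is not contained in that of $A_{k-1}$. If $\C=\OF_n$ we require two such points for each $k$. Let $X(Y)$ be the full subcomplex spanned by $Y$ and the chambers that it frames.
\end{definition}

By Lemma \ref{l:meet}, $A_k$ is the only vertex of rank $k$ lying above both $A_{k-1}$ and the framing points for $A_k$. In particular $X(Y)$ is finite.

\begin{lemma}\label{l:chain}
Let $f:X(Y)\to\C$ be locally injective, and let $A_2<\dots<A_{n-1}$ be vertices of $X(Y)$ with $\rank(A_k)=k$. Suppose that the homology of each $A_k$ is spanned by points of $Y$ below it that are fixed by $f$. Then $f(A_k)$ has rank $k$ and the same homology as $A_k$. Moreover, $f$ sends each point of $X(Y)$ below $A_2$ to a point.
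\end{lemma}

\begin{proof}
The vertex $f(A_k)$ lies above the fixed points in question. So its homology contains that of $A_k$, and its rank is at least $k$. The $n-2$ vertices $f(A_k)$ span a simplex, so their ranks are distinct, and they are at most $n-1$. This forces equality for every $k$. The image of a point below $A_2$ is adjacent to vertices of each rank $2,\dots,n-1$, so it has rank 1.
\end{proof}

\begin{lemma}\label{l:frame}
A locally injective map $f:X(Y)\to\C$ that fixes $Y$ pointwise is the inclusion.
\end{lemma}

\begin{proof}
By Lemma \ref{l:chain}, $f$ preserves rank on each framed chamber. The uniqueness noted above then gives $f(A_k)=A_k$, by induction on $k$.
\end{proof}

For a connected set of bases $\BB$, put $Y(\BB)=\bigcup_{\bb\in\BB}S(\bb)$ and $X(\BB)=X(Y(\BB))$.

\begin{proposition}\label{p:prop}
A locally injective map $f:X(\BB)\to\AF_n$ that fixes $S(\bb_0)$ pointwise is the inclusion.
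\end{proposition}

\begin{proof}
Suppose that $f$ fixes $S(\bb)$, and that $\bb'\in\BB$ is obtained from $\bb\in\BB$ by an elementary move. By Lemma \ref{l:frame} it is enough to show that $f$ fixes $S(\bb')$. We go through the list in Lemma \ref{l:moves}. Let $\<uv\>=\<u'v'\>$ be the next entry.

Complete $(u,v)$ to a basis by elements $z_3,\dots,z_n$ of $\bb$. The chamber
$$\<v\><\<u,v\><\<u,v,z_3\><\cdots$$
is framed by points already known to be fixed. By Lemma \ref{l:chain}, $f\<u,v\>$ is a line and $f\<uv\>$ is a point. This line contains $\<u\>$ and $\<v\>$, so it is $\<u,v\>$. Likewise $f$ fixes $\<u',v'\>$. Hence $f$ fixes their only common point, $\<uv\>$.
\end{proof}

\subsection{The induction}

\begin{proposition}\label{p:seed}
Let $n\ge4$ and assume Theorem \ref{thm1} in rank $n-1$. For large $X\subset\AF_n$, the map $f$ agrees on $S(\bb_0)$ with an element of $\Aut(F_n)$.
\end{proposition}

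\begin{proof}
Let $A=\<a_1,\dots,a_{n-1}\>$ and let $\T\subset A$ be a test set. Choose a connected set $\BB$ containing the bases $(a_1,\dots,a_{n-1},\alpha a_n)$ for $\alpha\in\T$. A \emph{face} of a basis is a factor generated by all but one of its elements. Let $W$ be a face of a member of $\BB$. By Corollary \ref{c:rank} and the inductive hypothesis, there is an isomorphism $\phi_W:W\to f(W)$ that induces $f$ on all the points of $Y(\BB)$ lying in $W$.

Two faces of $\bb\in\BB$ share $n-2\ge2$ elements of $\bb$. By Lemma \ref{l:align}(1), their isomorphisms agree on these elements. So there is an endomorphism $\Phi_\bb$ of $F_n$ that restricts to $\phi_W$ on every face $W$ of $\bb$. Bases related by an elementary move have at least two faces in common, and two distinct faces generate $F_n$. Hence $\Phi=\Phi_\bb$ does not depend on $\bb\in\BB$, and it induces $f$ on $Y(\BB)$.

The map $\Phi$ carries $A$ isomorphically onto the free factor $f(A)$ of rank $n-1$. If $\Phi(a_n)$ lay in $f(A)$, then every face of $\bb_0$ would have image $f(A)$, contrary to local injectivity. For $\alpha\in\T$, the element $\Phi(\alpha)\Phi(a_n)$ generates the point $f\<\alpha a_n\>$. By Lemma \ref{l:test}, $\Phi$ is onto, and so it is an automorphism.
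\end{proof}

\noindent{\bf End of the proof of Theorem \ref{thm1}.}
We induct on $n$. Choose connected sets $\BB_1\subset\BB_2\subset\cdots$ whose union contains every basis, and put $X_i=X(\BB_i)$. The chamber of initial segments of a basis $(b_1,\dots,b_n)$ is framed by the points generated by the $b_k$ and the $b_kb_1$. So the $X_i$ exhaust the complex. After discarding finitely many terms, we may assume that $X_1$ is large in the sense of Proposition \ref{p:three} (if $n=3$) or Proposition \ref{p:seed} (if $n\ge4$).

A locally injective map $f$ on $X_i$ then agrees on $S(\bb_0)$ with some automorphism $\Phi$. By Proposition \ref{p:prop}, $\Phi^{-1}\circ f$ is the inclusion. By Lemma \ref{l:align}(3), $\Phi$ is unique.\qed

\section{$\OF_n$ is finitely rigid: the proof of Theorem \ref{thm2}}\label{s:out}

We again induct on $n$. What we need are analogues of Propositions \ref{p:prop} and \ref{p:seed}. Put $A=\<a_1,\dots,a_{n-1}\>$ and $s=a_n$. Until Section \ref{s:end} we assume that $X\subset\OF_n$ is large, so that $f$ preserves rank by Proposition \ref{p:rank}.

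\subsection{Step 1: Fixing a factor of corank 1}

Two points of $\OF_n$ can lie on many lines, and this allows us to detect Farey neighbours.

\begin{lemma}\label{l:farey}
If $(u,v)$ is a partial basis, then $f[u]$ and $f[v]$ are Farey neighbours in the line $f[u,v]$. Their two common Farey neighbours there are $f[uv]$ and $f[uv^{-1}]$.
\end{lemma}

\begin{proof}
Let $z$ be a third element of a basis containing $u$ and $v$. The distinct lines $f[u,v]$ and $f[u,zvz^{-1}]$ both contain the distinct points $f[u]$ and $f[v]$. So Lemma \ref{l:meet}(2) gives the first assertion. For the second, apply the first to the pairs $(u,uv^{\pm1})$ and $(v,uv^{\pm1})$, and note that $f[uv]\ne f[uv^{-1}]$.
\end{proof}

\begin{lemma}\label{l:face}
After composing $f$ with an element of $\Out(F_n)$, we may assume that it fixes $[A]$ and any prescribed finite set of vertices below $[A]$.
\end{lemma}

\begin{proof}
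We may assume that $f[A]=[A]$. Every automorphism of $A$ extends to $F_n$, so for $n\ge4$ the lemma follows from Theorem \ref{thm2} in rank $n-1$.

If $n=3$, enclose the given points in a finite union of Farey triangles that is connected across edges. By Lemma \ref{l:farey}, $f$ maps this union injectively and simplicially into the Farey graph of $[A]$. Since $\Aut(A)$ acts transitively on ordered triangles, we may assume that $f$ fixes one triangle pointwise. Each edge lies in exactly two triangles, so $f$ fixes the whole union.
\end{proof}

From now on $f$ is normalised in this way.

\subsection{Step 2: A finite Antipode Lemma}

Magnus's Freiheitssatz \cite[Proposition II.5.1]{LS} states that if a cyclically reduced word $u$ involves a given basis element, then the normal closure of $u$ meets the subgroup generated by the other basis elements trivially.

\begin{lemma}\label{l:antipode}
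For $\alpha\in A$ there is a unique $\tau(\alpha)\in A$ such that $f[\alpha s]=[\tau(\alpha)s]$.
\end{lemma}

\begin{proof}
Uniqueness is clear from the cyclic words. Let $f[\alpha s]=[u]$. For each simple word $w$ in $a_1,\dots,a_{n-1}$, Lemma \ref{l:farey} shows that $[w]$ and $[u]$ are Farey neighbours in some line. So $w$ and $u$ are independent in $H_1(F_n;\Z/2)$. Such words $w$ represent every non-zero class in $H_1(A;\Z/2)$, so $u$ is not conjugate into $A$.

Let $G$ be the quotient of $F_n$ by the normal closure of $u$. It is free of rank $n-1$. By the Freiheitssatz, the natural map $\theta:A\to G$ is injective. Let $B<A$ belong to the set $\PP_{n-1}$ of Proposition \ref{p:test}, and let $[W]=f[B*\<\alpha s\>]$. Then $W$ has rank $\rank(B)+1$ and contains conjugates of $B$ and of $u$. The conjugate of $u$ is primitive in $W$. So the image of $W$ in $G$ is a free factor of rank $\rank(B)$, and it contains a conjugate of $\theta(B)$. By Proposition \ref{p:test}, $\theta$ is onto.

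Hence $\beta s$ lies in the normal closure of $u$ for some $\beta\in A$. The Freiheitssatz, applied in the basis $(a_1,\dots,a_{n-1},\beta s)$, shows that $u$ is conjugate to a power of $\beta s$. As $u$ is primitive, $[u]=[\beta s]$.
\end{proof}

\begin{lemma}\label{l:tau}
If $\alpha\in A$ and $w$ is primitive in $A$, then there is $w'\in A$, conjugate in $A$ to $w^{\pm1}$, such that
$$\tau(w\alpha)=w'\tau(\alpha),\quad \tau(w^{-1}\alpha)=w'^{-1}\tau(\alpha),\quad f[w,\alpha s]=[w',\tau(\alpha)s].$$
\end{lemma}

\begin{proof}
Put $s'=\tau(\alpha)s$. By Lemma \ref{l:farey}, the line $f[w,\alpha s]$ has a representative with basis $(w',s')$, where $w'$ is conjugate in $F_n$ to $w^{\pm1}$. After inverting $w'$ if necessary, $f[w\alpha s]=[w's']$ and $f[w^{-1}\alpha s]=[w'^{-1}s']$.

Work in the basis $(a_1,\dots,a_{n-1},s')$. Conjugating $w'$ by a power of $s'$, we may assume that its reduced form neither begins nor ends with $s'^{\pm1}$. Then $w's'$ is cyclically reduced. By Lemma \ref{l:antipode} it has only one occurrence of $s'^{\pm1}$, so $w'\in A$. The assertions now follow from the uniqueness of $\tau$ and the malnormality of $A$.
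\end{proof}

\subsection{Step 3: Fixing the seed}

\begin{proposition}\label{p:oseed}
For large $X\subset\OF_n$, the map $f$ agrees on $S(\bb_0)$ with an element of $\Out(F_n)$.
\end{proposition}

\begin{proof}
Composing $f$ with an automorphism that fixes $A$ pointwise, we arrange that $\tau(1)=1$. The points of the seed that do not involve $s$ are already fixed. So it suffices to arrange that $\tau(w)=w$ for every simple word $w$ in $a_1,\dots,a_{n-1}$.

Let $(w_i)$ be a basis of $A$. By Lemma \ref{l:tau}, $\tau(w_i)$ is conjugate to $w_i^{\pm1}$ and $\tau(w_i)\tau(w_j)^{-1}$ is conjugate to $(w_iw_j^{-1})^{\pm1}$. So Lemma \ref{l:align}(2) gives
\begin{equation}\label{e:tau}
\tau(w_i)=\gamma w_i^e\gamma^{-1}\quad\text{for all } i,
\end{equation}
where $\gamma\in A$ and $e=\pm1$ depend on the basis. The automorphisms that fix $A$ and send $s$ to $\gamma s\gamma^{-1}$ and to $s^{-1}$ take $[\beta s]$ to $[\gamma^{-1}\beta\gamma s]$ and to $[\beta^{-1}s]$ respectively. Using them, we arrange that $\tau(a_i)=a_i$ for $i<n$.

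If $n\ge4$, then bases of $A$ related by an elementary move share two elements, so they have the same $\gamma$ and $e$. Hence $\tau(w)=w$ for every simple word $w$, as required.

Suppose $n=3$ and write $A=\<a,b\>$. By Lemma \ref{l:tau}, $\tau$ fixes $a^{-1}$ and $b^{-1}$. Let $xy$ be a simple word of length 2. Applying \eqref{e:tau} to the bases $(x,xy)$ and $(y,xy)$ gives
$$\tau(xy)=x^k(xy)x^{-k}=y^l(xy)y^{-l}$$
for some $k,l\in\Z$. Counting occurrences of $y^{\pm1}$ shows that $l\in\{0,1\}$. So $\tau(xy)\in\{xy,yx\}$.

The lines $[xy,s]$ and $[yx,s]$ are distinct, because they contain the distinct points $[xys]$ and $[yxs]$, which have the same homology. Both lines contain $[s]$. So their images $[\tau(xy),s]$ and $[\tau(yx),s]$ are distinct, and $\tau(xy)\ne\tau(yx)$.

The automorphism that inverts $a$, $b$ and $s$ fixes every point below $[A]$. It sends $[\beta s]$ to $[\bar\beta s]$, where $\bar\beta$ is the word $\beta$ read backwards. Composing with it if necessary, we may assume $\tau(ab)=ab$. Now suppose $\tau(xy)=xy$. Lemma \ref{l:tau} with $(w,\alpha)=(x,y)$ gives $\tau(x^{-1}y)=x^{-1}y$. With $(w,\alpha)=(xyx^{-1},x)$ it gives $\tau(xy^{-1})=xy^{-1}$. Thus $\tau$ fixes all four words $a^{\pm1}b^{\pm1}$. By the previous paragraph it also fixes all four words $b^{\pm1}a^{\pm1}$.
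\end{proof}

\subsection{Step 4: Propagation}\label{s:end}

It now takes three points to determine a line, so Lemma \ref{l:moves} has to be replaced.

\begin{lemma}\label{l:omoves}
Let $\bb=(a,b,c,\dots)$ and $\bb'=(ab,b,c,\dots)$. In $\OF_n$, the points of $S(\bb')\smallsetminus S(\bb)$ can be listed so that each has the form $[uv]=[u'v']$, where
\begin{enumerate}
\item $u,v,u',v'$ are simple words in $\bb$, the words $u,u'$ involve $a$, and the words $v,v'$ involve $b$ but not $a$;
\item $v$ and $v'$ are independent in homology;
\item $[uv^{-1}]$ lies in $S(\bb)$ or occurs earlier in the list.
\end{enumerate}
\end{lemma}

\begin{proof}
A simple word in $\bb'$ is simple in $\bb$ unless it involves both $ab$ and $b$. So each new point is $[ab\,p\,b^{\pm1}q]$, where $pq$ is empty or is a simple word in the remaining basis elements. If the sign is negative then $p\ne1$, since $aq$ is simple. We list these points in the order of the following rows.
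$$
\begin{array}{l|l|l}
\text{point}&(u,v)&(u',v')\\ \hline
{[abb]}&(ab,\ b)&(abc,\ c^{-1}b)\\
{[abbq]},\ q\ne1&(qab,\ b)&(ab,\ bq)\\
{[abpbq]},\ p\ne1&(qab,\ pb)&(qabp,\ b)\\
{[abpb^{-1}q]},\ p\ne1&(qab,\ pb^{-1})&(qabp,\ b^{-1})
\end{array}
$$
Conditions (1) and (2) are visible. In the first three rows, $uv^{-1}$ is the simple word $qap^{-1}$. In the last row, $[uv^{-1}]=[abb\,p^{-1}q]$ appears in the second row.
\end{proof}

\begin{proposition}\label{p:oprop}
For every connected set of bases $\BB$, a locally injective map $f:X(\BB)\to\OF_n$ that fixes $S(\bb_0)$ pointwise is the inclusion.
\end{proposition}

\begin{proof}
Let $\bb,\bb'\in\BB$ be as in Lemma \ref{l:omoves}, and suppose that $f$ fixes $S(\bb)$. By Lemma \ref{l:frame} it suffices to show that $f$ fixes $S(\bb')$. Let $[uv]=[u'v']$ be the next entry in the list.

By (1), the pair $(u,v)$ is completed to a basis by the elements $z_3,\dots,z_n$ of $\bb\smallsetminus\{a,b\}$. We can choose $z_3$ so that one of $z_3^{\pm1}v$, $vz_3^{\pm1}$ reduces to a simple word $v^*$. Indeed, any choice works if $v=b^{\pm1}$, and otherwise we cancel an end letter of $v$ other than $b^{\pm1}$. The chamber
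$$[v]<[u,v]<[u,v,z_3]<\cdots$$
is framed by $Y(\BB)$: use $[u],[uv]$ in rank 2, use $[z_3],[v^*]$ in rank 3, and use $[z_k],[z_kz_3]$ in rank $k\ge4$. So it lies in $X(\BB)$. The homology of each of its vertices is spanned by points of $S(\bb)$, so Lemma \ref{l:chain} applies. The same is true for $(u',v')$.

Thus $f[uv]$ is a point, and $f[u,v]$ and $f[u',v']$ are lines with the same homology as $[u,v]$ and $[u',v']$. The line $[u,v]$ contains the three fixed points $[u],[v],[uv^{-1}]$, so it is fixed. In the homology planes of $[u,v]$ and $[u',v']$, the vectors with zero $a$-coordinate are the multiples of $v$ and of $v'$ respectively. By (2) these planes are distinct, so they meet in the homology of $[uv]$. Therefore $f[uv]$ is a point of $[u,v]$ with the same homology as $[uv]$. Hence $f[uv]=[uv]$.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{thm2}.}
As in the proof of Theorem \ref{thm1}, the finite complexes $X_i=X(\BB_i)$ exhaust $\OF_n$, and we may assume that $X_1$ is large. By Proposition \ref{p:oseed}, a locally injective map on $X_i$ agrees on $S(\bb_0)$ with an element of $\Out(F_n)$. By Proposition \ref{p:oprop} the two agree on $X_i$, and by Lemma \ref{l:align}(3) the element is unique.\qed

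\section{Consequences and limitations}\label{s:last}

\begin{proof}[Proof of Corollary \ref{cor}]
The restriction of a locally injective self-map to $X_i$ is induced by a group element $\Phi_i$. Uniqueness on $X_1$ shows that all the $\Phi_i$ are equal, and the $X_i$ exhaust the complex.
\end{proof}

\begin{corollary}
For $n\ge3$, the orbit of any finite tuple of vertices of $\C$ is defined by an existential formula in the language of graphs. Consequently the 1-skeleton of $\C$ is the prime model of its first-order theory.
\end{corollary}

\begin{proof}
Choose $X_i$ containing the tuple. There is an existential formula $\psi(\bar x)$ stating that $\bar x$ is the image of the tuple under an injective graph homomorphism defined on the 1-skeleton of $X_i$. Since $\C$ is a flag complex, such a homomorphism extends to a simplicial map on $X_i$. So $\psi$ defines the orbit, by Theorem \ref{thm1} or \ref{thm2}. Every type realised in the graph is therefore isolated, and a countable atomic model is prime.
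\end{proof}

\begin{example}
Local injectivity cannot be weakened to injectivity on simplices. Sending every vertex of rank $k$ to the vertex given by $\<a_1,\dots,a_k\>$ defines a simplicial retraction of $\C$ onto a chamber, and this is injective on every simplex.
\end{example}

The fake apartments of \cite[\S7]{BB} show that a single standard apartment is too small to serve as $X_1$. We have not tried to find the smallest subcomplex that will do.

\end{document}
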